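\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\bp}{{\bf P}}
\newcommand{\be}{{\bf E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf A short proof of the local time profile}
\smallskip
\centerline{\Large\bf around heavy points}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent \textit{Abstract}: Cs\'aki, F\"oldes and R\'ev\'esz showed that
near a site of almost maximal local time, the normalized local times of a
symmetric random walk in $Z^d$ have a deterministic limit. Their result
concerns total local times for $d\geq 3$ and local times up to time $n$
for $d\geq 5$. We derive both statements from the maximal inequality for
one explicit supermartingale. The argument gives both of them for all
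$d\geq 3$, with a rate of convergence, and needs only a finite second
moment.

\bigskip
\noindent Running title: Local time profile around heavy points

\section{Introduction and main results}

Let $d\geq 3$ and let $S_0=0$, $S_n=X_1+\cdots+X_n$, where the steps $X_i$
are i.i.d.\ with law $p$ on $Z^d$. Throughout, the walk is symmetric
($p(x)=p(-x)$), aperiodic (the support of $p$ generates the group $Z^d$),
and has a finite covariance matrix $Q$. We measure distances by
$$
\Vert x\Vert^2:=xQ^{-1}x,\qquad B(r):=\{x\in Z^d:\, \Vert x\Vert\leq r\}.
$$

Such a walk is transient, so the local times
$$
\xi(x,t):=\sum_{i=1}^{t}I\{S_i=x\},\qquad t=1,2,\ldots,\infty,
$$
are almost surely finite. Write $\gamma\in(0,1)$ for the probability of
never returning to the origin, and put
$$
\lambda:=-\frac1{\log(1-\gamma)},\qquad
h(x):=\bp(S_i=x\ \text{for some}\ i\geq 0).
$$
Thus $h=\gamma G$, where $G(x)=\sum_{i\geq 0}\bp(S_i=x)$ is the Green
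function.

By a theorem of Erd\H os and Taylor \cite{ET}, proved there for simple
random walk, $\max_x\xi(x,n)\sim\lambda\log n$ almost surely. Sites whose
local time is near this value are called heavy. Cs\'aki, F\"oldes,
R\'ev\'esz, Rosen and Shi \cite{CsFRRS} extended the theorem to
translates of a finite set, for which the constant is determined by the
largest eigenvalue of the Green matrix of the set. The joint behavior of
the local times at two neighboring sites was described in \cite{CsFRj}.
Then Cs\'aki, F\"oldes and R\'ev\'esz \cite{CsFR} proved that in a whole
growing ball around a heavy point the local times follow the profile
\begin{equation}
m_0:=1,\qquad m_x:=\frac{h(x)^2}{1-\gamma},\quad x\neq 0.
\label{mx}
\end{equation}

Our aim is to give a short proof of their result, in the following
stronger form. Let $r_n\geq 1$ and $\delta_n\geq 0$ be sequences such that
\begin{equation}
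\varepsilon_n:=r_n^{2d-4}\left(\delta_n+\frac{\log\log n}{\log n}\right)
\to 0,\qquad n\to\infty,
\label{eps}
\end{equation}
and let $k_n:=(1-\delta_n)\lambda\log n$. A supremum over the empty set is
taken to be $0$.

\begin{theorem}
Let $d\geq 3$, assume {\rm (\ref{eps})}, and put
${\cal A}_n:=\{z\in Z^d:\, \xi(z,n)\geq k_n\}$. Then, as $n\to\infty$,
$$
\sup_{z\in{\cal A}_n}\,\sup_{x\in B(r_n)}
\left|\frac{\xi(z+x,n)}{m_x\lambda\log n}-1\right|
=O(\sqrt{\varepsilon_n})\qquad {\rm a.s.}
$$
\end{theorem}

\begin{theorem}
Let $d\geq 3$, assume {\rm (\ref{eps})}, and put
${\cal B}_n:=\{j\leq n:\, \xi(S_j,\infty)\geq k_n\}$. Then, as
$n\to\infty$,
$$
\sup_{j\in{\cal B}_n}\,\sup_{x\in B(r_n)}
\left|\frac{\xi(S_j+x,\infty)}{m_x\lambda\log n}-1\right|
=O(\sqrt{\varepsilon_n})\qquad {\rm a.s.}
$$
\end{theorem}

\begin{remark}
{\rm These statements contain Theorems 1.1 and 1.2 of \cite{CsFR}, which
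assert that the same suprema tend to $0$. The two limit conditions imposed
there amount to (\ref{eps}). Their $r_n$ is positive and non-decreasing,
so it can be replaced by $\max(r_n,1)$ without affecting (\ref{eps}). We
do not need their regularity conditions on $r_n$ and $\delta_n$, their
stronger moment conditions for $d\geq 4$, or the restriction $d\geq 5$ in
their Theorem 1.1. The complementary result of \cite{CsFR}, that the
exponent $2d-4$ cannot be improved, is not treated here.}
\end{remark}

The proof in \cite{CsFR}, the only earlier one we know of, begins by
computing a joint generating function of $\xi(0,\infty)$ and
$\xi(x,\infty)$ from excursions and expanding it uniformly in $x$. The
upper bound then uses time reversal, and the lower bound is a separate
estimate. To pass from infinite time to time $n$, one shows that the
future of the walk avoids a tube around most of its past; this step
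requires $d\geq 5$. Generating functions and time reversal are also the
tools of \cite{CsFRb}, on the asymmetric walk on the line.

We replace all these steps by one linear inequality between $\xi(z,t)$ and
$\xi(z+x,t)$, namely (\ref{key}) below. It contains a parameter $\theta$,
whose two signs give the upper and the lower bound. It holds for all $t$
simultaneously, so $t=n$ and $t=\infty$ need not be distinguished.

The supermartingale behind this inequality comes from the classical
construction of Donsker and Varadhan \cite{DV}; see Cerf \cite{C} for a
non-asymptotic use of it with test functions superharmonic outside a
compact set. The Borel--Cantelli argument along a subsequence is the usual
one, as in \cite{ET} and \cite{CsFR}. What we add is the test function
(\ref{f}) and the observation that its maximal inequality suffices for
both theorems.

\section{Preliminary facts and results}

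The letters $c$ and $C$ denote positive constants which depend only on $p$
and may change from line to line. We write $\bp_y$ for the law of the walk
started at $y$, and $Pg(y):=\be\, g(y+X_1)$. We shall use the maximal
inequality of Ville and Doob: a non-negative supermartingale $M_t$
satisfies
\begin{equation}
\bp\Big(\sup_{t\geq 0} M_t\geq u\Big)\leq \frac{\be M_0}{u},\qquad u>0.
\label{max}
\end{equation}

By symmetry, $h(y)=h(-y)$ is also the probability that the walk started at
$y$ is ever at $0$. Hence $Ph(y)$ is the probability that it is at $0$ at
some positive time, that is,
\begin{equation}
Ph(y)=h(y)-\gamma I\{y=0\}.
\label{harm}
\end{equation}
One way to reach $y$ is to reach $x$ and go on to $y$, so the strong
Markov property gives
\begin{equation}
h(x)h(y-x)\leq h(y)\leq 1.
\label{tri}
\end{equation}

We also need the standard lower bound
\begin{equation}
h(x)\geq c\Vert x\Vert^{2-d},\qquad x\neq 0.
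\label{green}
\end{equation}
To see that a second moment is enough for it, let $\widetilde S$ be the
walk which at each step stays put with probability $1/2$ and otherwise
moves according to $p$. This walk is strongly aperiodic, with mean $0$,
covariance matrix $Q/2$ and Green function $2G$. The local limit theorem
(Spitzer \cite{Sp}, Section 7) states that
$$
(2\pi n)^{d/2}\,\bp(\widetilde S_n=x)
-\det(Q/2)^{-1/2}e^{-\Vert x\Vert^2/n}\to 0
$$
uniformly in $x$. So for a suitable $n_0$ we have
$\bp(\widetilde S_n=x)\geq cn^{-d/2}$ whenever
$n\geq\max(n_0,\Vert x\Vert^2)$. Summing over these $n$ gives
(\ref{green}).

\medskip
For $x\neq 0$ and $|\theta|\leq 1/2$ define
\begin{equation}
V(y)=V_{x,\theta}(y):=\left(\frac1\lambda-\gamma\theta m_x\right)I\{y=0\}
+\frac{\gamma\theta}{1+\theta}\,I\{y=x\}.
\label{V}
\end{equation}

\begin{lemma}
For all $x\neq 0$, $|\theta|\leq 1/2$, $y\in Z^d$ and $L>0$,
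$$
\bp_y\left(\sup_{t\geq 0}\,\sum_{i=0}^t V(S_i)>L\right)
\leq \frac{Ce^{-L}}{h(x)}.
$$
\end{lemma}

\noindent{\bf Proof.} Consider the function
\begin{equation}
f(y):=h(y)+\theta h(x)h(y-x).
\label{f}
\end{equation}
By (\ref{tri}) we have $h/2\leq f\leq 3/2$. We claim that
$Pf\leq e^{-V}f$. Outside $\{0,x\}$ we have $V=0$ and, by (\ref{harm}),
$Pf=f$. At the two remaining points, $f(x)=(1+\theta)h(x)$ and
$f(0)=1+\theta h(x)^2$. Using (\ref{harm}) and the inequalities
$1+u\leq e^u$ and $1/(1+u)\geq 1-u$ $(u>-1)$, we get
\begin{align*}
\frac{Pf(x)}{f(x)}&=1-\frac{\gamma\theta}{1+\theta}\leq e^{-V(x)},\\
\frac{Pf(0)}{f(0)}&=1-\frac{\gamma}{1+\theta h(x)^2}
\leq 1-\gamma+\gamma\theta h(x)^2
=(1-\gamma)(1+\gamma\theta m_x)\leq e^{-V(0)}.
\end{align*}
This proves the claim, and therefore
$$
M_t:=f(S_t)\exp\left(\sum_{i=0}^{t-1}V(S_i)\right),\qquad t=0,1,\ldots,
$$
is a non-negative supermartingale with $M_0\leq 3/2$.

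Suppose that $\sum_{i=0}^tV(S_i)>L$ for some $t$, and take the first such
$t$. Then $V(S_t)>0$, so $S_t\in\{0,x\}$ and $f(S_t)\geq h(x)/2$. Also
$V\leq C$, because $m_x\leq 1/(1-\gamma)$. Hence $M_t\geq ch(x)e^{L}$, and
the lemma follows from (\ref{max}).

\section{Proof of Theorems 1.1 and 1.2}

\begin{lemma}
Almost surely, for all large $n$, the inequality
\begin{equation}
\frac{\xi(z,t)}{\lambda}
+\gamma\theta\left(\frac{\xi(z+x,t)}{1+\theta}-m_x\xi(z,t)\right)
\leq \log n+3d\log\log n
\label{key}
\end{equation}
holds simultaneously for all $z\in\{S_1,\ldots,S_n\}$,
$0<\Vert x\Vert\leq\log n$ and $1\leq t\leq\infty$, both for $\theta=0$
and for $\theta=\pm 1/N$ with any integer $2\leq N\leq\log n$.
\end{lemma}

\noindent{\bf Proof.} The left side of (\ref{key}) equals
$\sum_{i=1}^tV_{x,\theta}(S_i-z)$. It is enough to treat finite $t$ and
then let $t\to\infty$. Let $\tau_{z,x}$ be the first time $i\geq 1$ with
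$S_i\in\{z,z+x\}$. For an integer $\ell\geq 2$ consider the events
$$
E_\ell(z,x,\theta):=\left\{\tau_{z,x}\leq e^\ell,\ \
\sup_{t\geq 1}\,\sum_{i=1}^tV_{x,\theta}(S_i-z)>\ell+(2d+1)\log\ell\right\}.
$$
The terms with $i<\tau_{z,x}$ vanish. So for $0<\Vert x\Vert\leq\ell$, the
strong Markov property at $\tau_{z,x}$, Lemma 2.1 and (\ref{green}) give
$$
\bp(E_\ell(z,x,\theta))\leq
\bp(\tau_{z,x}\leq e^\ell)\cdot C\ell^{d-2}e^{-\ell}\ell^{-2d-1}.
$$
At each time, $S_i\in\{z,z+x\}$ for exactly two values of $z$. Therefore
$\sum_z\bp(\tau_{z,x}\leq e^\ell)\leq 2e^\ell$, and
$$
\sum_{z\in Z^d}\bp(E_\ell(z,x,\theta))\leq C\ell^{-d-3}.
$$
Summing over the at most $C\ell^{d+1}$ pairs $(x,\theta)$ with
$0<\Vert x\Vert\leq\ell$ and
$\theta\in\{0,\pm1/2,\pm1/3,\ldots,\pm1/\ell\}$, we obtain at most
$C\ell^{-2}$. By the Borel--Cantelli lemma, almost surely none of these
events occurs when $\ell$ is large. Now take $\ell=\lceil\log n\rceil$.
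Then $\tau_{z,x}\leq e^\ell$ for every $z\in\{S_1,\ldots,S_n\}$, and
$\ell+(2d+1)\log\ell\leq\log n+3d\log\log n$ for large $n$. This proves
the lemma.

\bigskip
We turn to the theorems. Let $n$ be large and put
$N:=\lceil\varepsilon_n^{-1/2}\rceil$. By (\ref{eps}) we have
$\varepsilon_n\to 0$ and $\varepsilon_n\geq r_n/\log n\geq 1/\log n$.
Hence $r_n\leq\log n$ and $2\leq N\leq\log n$, as Lemma 3.1 requires.

Take any $z\in\{S_1,\ldots,S_n\}$ and $t\leq\infty$ with
$\xi(z,t)\geq k_n$, and any $x$ with $0<\Vert x\Vert\leq\log n$. In terms
of
$$
a:=\frac{\xi(z,t)}{\lambda\log n},\qquad
b:=\frac{\xi(z+x,t)}{m_x\lambda\log n},
$$
inequality (\ref{key}) reads
\begin{equation}
a+\gamma\lambda m_x\theta\left(\frac{b}{1+\theta}-a\right)
\leq 1+3d\,\frac{\log\log n}{\log n}.
\label{ab}
\end{equation}
Since $a\geq 1-\delta_n$, the choice $\theta=0$ shows that
\begin{equation}
|a-1|\leq 3d\,\varepsilon_n.
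\label{a}
\end{equation}
If $x\in B(r_n)$, then $m_x\geq cr_n^{4-2d}$ by (\ref{mx}) and
(\ref{green}). Using $a\geq 1-\delta_n$ in the first term of (\ref{ab}),
we get
$$
\theta\left(\frac{b}{1+\theta}-a\right)
\leq\frac{1}{\gamma\lambda m_x}
\left(\delta_n+3d\,\frac{\log\log n}{\log n}\right)\leq C\varepsilon_n.
$$
The choices $\theta=-1/N$ and $\theta=1/N$ now give
$$
\left(1-\frac1N\right)(a-CN\varepsilon_n)\leq b\leq
\left(1+\frac1N\right)(a+CN\varepsilon_n).
$$
By (\ref{a}) and the choice of $N$, it follows that
$|b-1|\leq C\sqrt{\varepsilon_n}$. The center $x=0$ of the ball is covered
by (\ref{a}) itself. We have thus shown that almost surely, for all large
$n$,
\begin{equation}
\sup_{x\in B(r_n)}\left|\frac{\xi(z+x,t)}{m_x\lambda\log n}-1\right|
\leq C\sqrt{\varepsilon_n}
\label{final}
\end{equation}
whenever $z\in\{S_1,\ldots,S_n\}$, $t\leq\infty$ and $\xi(z,t)\geq k_n$.

For large $n$ we have $k_n>0$, so ${\cal A}_n\subset\{S_1,\ldots,S_n\}$,
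and (\ref{final}) with $t=n$ is Theorem 1.1. Since $\xi(0,\infty)<\infty$
and $k_n\to\infty$, we also have $0\notin{\cal B}_n$ for large $n$. Hence
(\ref{final}) with $t=\infty$ and $z=S_j$ is Theorem 1.2.

\begin{thebibliography}{9}

\bibitem{C} Cerf, R.: A martingale minimax exponential inequality for
Markov chains. arXiv:2211.04856 (2022).

\bibitem{CsFRj} Cs\'aki, E., F\"oldes, A. and R\'ev\'esz, P.: Joint
asymptotic behavior of local and occupation times. arXiv:math/0511049
(2005).

\bibitem{CsFR} Cs\'aki, E., F\"oldes, A. and R\'ev\'esz, P.: On the
behavior of random walk around heavy points. arXiv:math/0605221 (2006).

\bibitem{CsFRb} Cs\'aki, E., F\"oldes, A. and R\'ev\'esz, P.: On the local
time of the asymmetric Bernoulli walk. arXiv:0802.0765 (2008).

\bibitem{CsFRRS} Cs\'aki, E., F\"oldes, A., R\'ev\'esz, P., Rosen, J. and
Shi, Z.: Frequently visited sets for random walks. {\it Stochastic
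Process. Appl.} {\bf 115} (2005), 1503--1517.

\bibitem{DV} Donsker, M.D. and Varadhan, S.R.S.: Asymptotic evaluation of
certain Markov process expectations for large time, I. {\it Comm. Pure
Appl. Math.} {\bf 28} (1975), 1--47.

\bibitem{ET} Erd\H os, P. and Taylor, S.J.: Some problems concerning the
structure of random walk paths. {\it Acta Math. Acad. Sci. Hungar.}
{\bf 11} (1960), 137--162.

\bibitem{Sp} Spitzer, F.: {\it Principles of Random Walk}, 2nd ed.
Springer, New York, 1976.

\end{thebibliography}

\end{document}
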